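\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\subhead}[1]{\medskip\noindent\refstepcounter{theorem}{\bf\thetheorem\ #1}}

\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\bc}{\mathbb C}\newcommand{\bz}{\mathbb Z}\newcommand{\bh}{\mathbb H}
\newcommand{\cH}{\mathcal H}\newcommand{\cN}{\mathcal N}
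\newcommand{\cR}{\mathcal R}\newcommand{\cO}{\mathcal O}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dg}{\dagger}

\begin{document}

\title{A Chevalley Restriction Theorem for Commuting Superschemes of
Symmetric Spaces and Graded Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a complex reductive Lie algebra $\fg$ with an automorphism $\sigma$ of finite order $N\geq 1$, and write $\fg=\bigoplus_{i\in\bz/N}\fg_i$ for the corresponding grading. Put $\fk:=\fg_0$ and $\fp:=\fg_1$. Let $K$ be the connected group of automorphisms of $\fg$ with Lie algebra $\ad\fk$. For $N=2$ we have a symmetric pair. For $N=1$, which we call the {\it diagonal case}, we have $\fk=\fp=\fg$.

Consider the supercommutative algebra
\[
R:=S(\fk^*)\otimes S(\fp^*)\otimes\wedge(\fp^*)
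\]
of polynomials in two even variables $x\in\fk$, $y\in\fp$ and one odd variable $\psi\in\fp$. Let $J$ be the ideal generated by the coordinates of
\[
[x,y],\qquad [x,\psi],\qquad [y,\psi],\qquad [\psi,\psi],
\]
and set $A:=R/J$.

{\it We determine the algebra of invariants $A^K$ for every pair $(\fg,\sigma)$.}

In the diagonal case, the same definition with $m$ even and $n$ odd variables in $\fg$ gives an algebra $A_{m|n}$, so that $A=A_{2|1}$. Restriction to a Cartan subalgebra $\fh$, with Weyl group $W$, defines
\[
\res_{m|n}:A_{m|n}^{\fg}\longrightarrow
\bigl(S(\fh^*)^{\otimes m}\otimes\wedge(\fh^*)^{\otimes n}\bigr)^W .
\]
This map is known to be an isomorphism for all $\fg$ in the following superdimensions. The case $(1|0)$ is Chevalley's theorem, and $(0|1)$ follows from Kostant [Ko]. The case $(1|1)$ is the lowest weight part of the strong Macdonald theorem of Fishel-Grojnowski-Teleman [FGT]. For $(2|0)$, surjectivity is due to Joseph [J], and injectivity was obtained by Li-Nadler-Yun [LNY] through Langlands duality. Sempliner-Yang [SY] have since shown that $A_{2|0}$ is itself normal and Cohen-Macaulay. In types $A$ and $C$ any number of even variables is allowed, by [Va] and [CN].

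Two odd variables behave differently. For simple $\fg$, Cachazo-Douglas-Seiberg-Witten [CDSW] conjectured that $A_{0|2}^{\fg}=\bc[S]/(S^h)$, where $S$ is the quadratic invariant and $h$ is the dual Coxeter number. Kumar proved uniformly that $S$ generates [K1], and extended this to symmetric spaces [K2]. For the relation, see [CDSW] and [W] in the classical types, [EK] for $G_2$, and [CF] for the other exceptional types. Thus $\res_{0|2}$ has a kernel as soon as $h>\dim\fh+1$. Chang [Ch] recently showed that $\res_{3|2}$ is not an isomorphism for $\mathfrak{so}_7$. Our first result locates the boundary between the two kinds of behavior.

\begin{theorem}\label{diag}
The map $\res_{m|n}$ is an isomorphism for every reductive $\fg$ if and only if $m\leq 2$ and $n\leq 1$.
\end{theorem}

For general $\sigma$, one Cartan subalgebra does not suffice. Call a subspace $\fa\subset\fp$ a {\it flat} if it consists of commuting semisimple elements and equals the intersection of $\fp$ with the center of its centralizer $\fg^{\fa}$. Put
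\[
\Omega(\fa):=S(\fa^*)\otimes\wedge(\fa^*),\qquad
R_{\fa}:=\bc[\fk^{\fa}]\otimes\Omega(\fa),
\]
where $\fk^\fa:=\fk\cap\fg^\fa$. Let $E$ be the algebra of families $(f_{\fa})$, with $f_\fa\in R_\fa$ for each flat $\fa$, such that
\begin{itemize}
\item[(i)] $g\cdot f_{\fa}=f_{g\fa}$ for all $g\in K$;
\item[(ii)] for $\fa\subset\fb$, the elements $f_\fa$ and $f_\fb$ have the same image in $\bc[\fk^{\fb}]\otimes\Omega(\fa)$.
\end{itemize}
Each restriction map $R\to R_\fa$ kills $J$. The following is our main theorem (cf.\ Theorems \ref{hodge} and \ref{struct}, which also give the graded dimensions).

\begin{theorem}\label{main}
For every $(\fg,\sigma)$, restriction is an isomorphism of graded algebras $A^K\to E$.
\end{theorem}

For symmetric spaces the answer is explicit. Given a $\sigma$-stable Cartan subalgebra $\fh=\ft\oplus\fa$, with $\ft\subset\fk$ and $\fa\subset\fp$, put $W_\fh:=N_K(\fh)/Z_K(\fh)$. Let $e_\fh\in\bc[\ft]$ be the product of the positive noncompact imaginary roots, that is, the positive roots which vanish on $\fa$ and whose root spaces lie in $\fp$.

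\begin{theorem}\label{sym}
Let $\sigma$ be an involution. An element of $A^K$ which vanishes on all $\sigma$-stable Cartan subalgebras is zero. Moreover, $A^K$ has a filtration by graded ideals with
\[
\operatorname{gr}A^K\simeq\bigoplus_{\fh}\bigl(e_\fh\,\bc[\ft]\otimes\Omega(\fa)\bigr)^{W_\fh},
\]
where $\fh$ runs over the $K$-conjugacy classes of such subalgebras.
\end{theorem}

In particular, the scheme $\{u\in\fg:[u,\sigma u]=0\}$ has a reduced ring of $K$-invariants. As far as we know, Theorem \ref{diag} is new for $(2|1)$, and Theorems \ref{main} and \ref{sym} are new for $\sigma\neq1$ even without the odd variable.

The proof has two parts. In Section 3 we view $R$ as the Koszul complex of the single equation $[x,y]=0$. We show that its Laplacian, on invariants, is a sum of squares of all four relations. Hence $A^K$ is the homology $\cH$ of $R^K$. Identities of this kind go back to [Ko] and [FGT]. In the diagonal case, ours is a form of Beisert's description of the one-loop dilatation operator by cubic supercharges [Be].

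In Section 4 we compute $\cH$. Luna slices and induction determine it away from the nilpotent cone. The local cohomology along that cone vanishes in positive weights, by an estimate in the spirit of Teleman [T], and this determines $\cH$ everywhere. The filtration we obtain resembles the cohomological integrality decompositions of [BDIKP], which we do not use. For $\sigma=1$ the argument is also an elementary proof of the Lie algebra case of [LNY], in the derived form conjectured in [BFPRW]. Section 5 deduces Theorems \ref{diag} and \ref{sym}.

Our method does not reach two odd variables. In particular, we do not determine $A_{1|2}^\fg$, the classical chiral ring of [CDSW] with one adjoint matter field. We expect the following, which specializes to the theorem of [K1] at $y=0$.

\begin{conjecture}
Let $P_1,\dots,P_\ell$ be basic invariants of a simple Lie algebra $\fg$. Then $A_{1|2}^{\fg}$ is generated by the elements $P_i(y)$, $dP_i(y)(\psi_1)$, $dP_i(y)(\psi_2)$ and $d^2P_i(y)(\psi_1,\psi_2)$.
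\end{conjecture}

\section{Preliminaries and Notation}

\subhead{Graded Lie algebras.}
For the sake of induction, in Sections 2--4 we allow $K$ to be any closed subgroup of the adjoint group of $\fg$ which preserves the grading and has Lie algebra $\ad\fk$. Such a group is reductive. Let $Z:=\bc[\fp]^K$, and let $\fm$ be its ideal of elements without constant term. We use the following standard facts of Vinberg's theory [V].
\begin{itemize}
\item[(a)] The semisimple and nilpotent parts of an element of $\fp$ lie in $\fp$. An orbit in $\fp$ is closed if and only if it consists of semisimple elements.
\item[(b)] The zero set of $\fm$ in $\fp$ is the cone $\cN$ of nilpotent elements, and it has finitely many orbits. Every $e\in\cN$ belongs to an $\mathfrak{sl}_2$-triple whose semisimple element $h$ lies in $\fk$. (For $e=0$, take $h=0$.)
\item[(c)] The maximal subspaces of $\fp$ consisting of commuting semisimple elements are conjugate under $K$.
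\end{itemize}
The flats inside such a maximal subspace $\fc$ are intersections of kernels of weights of $\fc$ on $\fg$. So there are finitely many conjugacy classes of flats, and of pairs of flats $\fa\subset\fb$. The group $N_K(\fa)/Z_K(\fa)$ is finite, since it acts faithfully on the set of weights of $\fa$ on $\fg$. By (b), $\bc[\fa]$ is a finite $Z$-module.

\subhead{The Koszul complex.}
Define the {\it weight}, the {\it level} and the {\it odd degree} on $R$ to be, respectively,
\[
\deg_y+\deg_\psi,\qquad \deg_x+\deg_\psi,\qquad \deg_\psi .
\]
Let $d$ be the odd derivation of $R$ with $dx=dy=0$ and $d\psi=[x,y]$. It commutes with $K$, preserves weight and level, and lowers the odd degree by one. Write
\[
\cH=\bigoplus_k\cH_k
\]
for the homology of $(R^K,d)$, where $k$ is the odd degree. Since $d(R)\subset J$, there are homomorphisms of graded $Z$-algebras
\[
\cH\longrightarrow A^K\longrightarrow E .
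\]
In each level these algebras are finitely generated $Z$-modules. All arguments about support and completion below are made one level at a time.

\subhead{A filtration of $E$.}
For a flat $\fa$, put
\[
P_\fa:=\bigl\{f\in\bc[\fk^\fa]^{Z_K(\fa)}:\ f|_{\fk^\fb}=0\text{ for all flats }\fb\supsetneq\fa\bigr\},
\]
and
\[
Q_j:=\bigoplus_{\dim\fa=j}\bigl(P_\fa\otimes\Omega(\fa)\bigr)^{N_K(\fa)},
\]
with one summand for each conjugacy class. Let $F_j\subset E$ be the ideal of families with $f_\fb=0$ whenever $\dim\fb>j$. By condition (ii), taking the components of dimension $j$ gives an injection
\begin{equation}\label{inj}
F_j/F_{j-1}\hookrightarrow Q_j .
\end{equation}

\subhead{The center.}\label{center}
Let $\fz$ be the center of $\fg$. Each of $R$, $A$, $\cH$, $E$, $F_j$, $Q_j$ is obtained from the corresponding object for $[\fg,\fg]$ by tensoring with $\bc[\fz\cap\fk]\otimes\Omega(\fz\cap\fp)$, and shifting $j$ by $\dim(\fz\cap\fp)$. So the theorems of the next two sections reduce to the semisimple case.

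\section{Homological Identification of the Algebra $A^K$}

\begin{theorem}\label{hodge}
The map $\cH\to A^K$ is an isomorphism.
\end{theorem}

We prepare the proof with two computations. Assume that $\fg$ is semisimple, with Killing form $\langle\,,\,\rangle$. Choose a $\sigma$-stable compact real form, with conjugation $\tau$, and put $u^\dg:=-\tau(u)$. Then $\dg$ maps $\fg_i$ to $\fg_{-i}$. The Hermitian form $(u,v):=\langle u,v^\dg\rangle$ is positive definite, and the adjoint of $\ad u$ is $\ad u^\dg$.

Choose an orthonormal basis $\{t_a\}$ of $\fk$ with $t_a^\dg=t_a$, and an orthonormal basis $\{p_i\}$ of $\fp$. Define Hermitian matrices $T_a$ by $[t_a,p_i]=\sum_j(T_a)_{ji}\,p_j$.

\begin{lemma}\label{jacobi}
For all indices $i,j,k,m$,
\[
\bigl([p_i,p_k],[p_m,p_j]\bigr)=\sum_c\bigl((T_c)_{ji}(T_c)_{mk}-(T_c)_{mi}(T_c)_{jk}\bigr).
\]
\end{lemma}

\begin{proof}
The left side is $(\ad p_m^\dg\,\ad p_i\,(p_k),\,p_j)$. Commuting the two operators, it becomes
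\[
\bigl([p_k,p_m^\dg],[p_j,p_i^\dg]\bigr)-\bigl([[p_i,p_m^\dg],p_k],p_j\bigr).
\]
By invariance of the form, $[p_i,p_m^\dg]=\sum_c(T_c)_{mi}\,t_c$. Substituting this gives the lemma.
\end{proof}

Write $x=\sum x_at_a$, $y=\sum y_ip_i$ and $\psi=\sum\psi_ip_i$. Give $R$ the Hermitian inner product for which the adjoint of multiplication by each coordinate is the corresponding partial derivative. Adjoints of operators on $R$ are also denoted by $\dg$. For a matrix $X$, put
\[
X^y:=\sum X_{ji}\,y_iy_j^\dg,\qquad X^\psi:=\sum X_{ji}\,\psi_i\psi_j^\dg .
\]
Up to sign, $t_c$ acts on $R$ by
\[
D_c:=L_c+T_c^y+T_c^\psi,\qquad L_c:=\sum_{a,b}\langle[t_c,t_a],t_b\rangle\,x_ax_b^\dg .
\]
Let $\alpha_j$ and $\beta_j$ be the coordinates of $[x,y]$ and $[x,\psi]$. Let $\gamma_s$ and $\nu_s$ be the coordinates of $[y,\psi]$ and $[\psi,\psi]$ in an orthonormal basis of $\fg_2$. Together these generate $J$.

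\begin{lemma}\label{laplace}
As operators on $R$,
\[
dd^\dg+d^\dg d=\sum_j\bigl(\alpha_j\alpha_j^\dg+\beta_j\beta_j^\dg\bigr)
+\sum_s\bigl(\gamma_s\gamma_s^\dg+\tfrac12\nu_s\nu_s^\dg\bigr)+\sum_cT_c^\psi D_c .
\]
\end{lemma}

\begin{proof}
We have $d=\sum\alpha_j\psi_j^\dg$, so
\[
dd^\dg+d^\dg d=\sum_j\alpha_j\alpha_j^\dg+\sum_{j,k}[\alpha_k^\dg,\alpha_j]\,\psi_k\psi_j^\dg .
\]
Since $\alpha_j=\sum(T_a)_{ji}x_ay_i$, we get
\[
[\alpha_k^\dg,\alpha_j]=\sum(T_a)_{ji}(T_b)_{mk}
\bigl(\delta_{im}x_ax_b^\dg+\delta_{ab}y_iy_m^\dg+\delta_{ab}\delta_{im}\bigr).
\]
Hence the second sum above is $\Sigma_1+\Sigma_2+\Sigma_3$, where
\[
\Sigma_1=\sum x_ax_b^\dg(T_aT_b)^\psi,\quad
\Sigma_2=\sum(T_c)_{ji}(T_c)_{mk}\,y_iy_m^\dg\psi_k\psi_j^\dg,\quad
\Sigma_3=\sum(T_c^2)^\psi .
\]

First, $\sum\beta_j\beta_j^\dg=\sum x_ax_b^\dg(T_bT_a)^\psi$. As $[T_a,T_b]=\sum_c\langle[t_c,t_a],t_b\rangle T_c$, it follows that
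\[
\Sigma_1=\sum\beta_j\beta_j^\dg+\sum T_c^\psi L_c .
\]
Next, $\sum\gamma_s\gamma_s^\dg=\sum([p_i,p_k],[p_m,p_j])\,y_iy_m^\dg\psi_k\psi_j^\dg$. By Lemma \ref{jacobi},
\[
\Sigma_2=\sum\gamma_s\gamma_s^\dg+\sum T_c^\psi T_c^y .
\]
Finally, Lemma \ref{jacobi} and antisymmetry in $j,m$ give
\[
\sum\nu_s\nu_s^\dg=\sum([p_i,p_k],[p_m,p_j])\,\psi_i\psi_k\psi_j^\dg\psi_m^\dg
=-2\sum(T_c)_{mi}(T_c)_{jk}\,\psi_i\psi_k\psi_j^\dg\psi_m^\dg .
\]
On the other hand,
\[
(T_c^\psi)^2=(T_c^2)^\psi+\sum(T_c)_{mi}(T_c)_{jk}\,\psi_i\psi_k\psi_j^\dg\psi_m^\dg .
\]
Thus $\Sigma_3=\frac12\sum\nu_s\nu_s^\dg+\sum(T_c^\psi)^2$. Adding the three formulas proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hodge}]
We may assume that $K$ is connected, since taking invariants of a finite group is exact. The operators $D_c$ are self-adjoint, so $d^\dg$ preserves $R^K$ and $J^\perp$ is $K$-stable.

The part of $R^K$ of given weight and level is a finite-dimensional complex. Therefore $\cH$ is represented isomorphically by the kernel of $dd^\dg+d^\dg d$ on $R^K$. The $D_c$ vanish on $R^K$. By Lemma \ref{laplace}, this kernel is the common kernel in $R^K$ of all $\alpha_j^\dg,\beta_j^\dg,\gamma_s^\dg,\nu_s^\dg$, which is $(J^\perp)^K$. Since $R=J\oplus J^\perp$, this space maps isomorphically onto $A^K$.
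\end{proof}

\section{Structure of the Algebra $A^K$}

Together with Theorem \ref{hodge}, the following result proves Theorem \ref{main}.

\begin{theorem}\label{struct}
{\rm (a)} The map $\cH\to E$ is an isomorphism.

{\rm (b)} The injections \eqref{inj} are isomorphisms for all $j$.
\end{theorem}

We need three lemmas. For the first, let $z\in\fp$ be semisimple. Put $\fg':=\fg^z$, with the induced grading. The centralizer of $z$ in the adjoint group is connected, so the stabilizer $K_z$ acts on $\fg'$ by inner automorphisms. Let $K'$ be its image, and use primes for the objects attached to $(\fg',K')$. Let $\widehat Z$ and $\widehat Z'$ be the completions of $Z$ and $Z'$ at the image of $z$.

\begin{lemma}\label{slice}
Restriction identifies $\widehat Z$ with $\widehat Z'$. After tensoring with this ring, it identifies $\cH$, $E$, $F_j$, $Q_j$ with $\cH'$, $E'$, $F'_j$, $Q'_j$, compatibly with the maps in Theorem \ref{struct}.
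\end{lemma}

\begin{proof}
Write $\fg=\fg'\oplus\fg''$, where $\fg'':=[z,\fg]$. The operator $\ad z$ maps $\fk''$ bijectively onto $\fp''$. So $K\times_{K_z}\fp'\to\fp$ is \'etale along the closed orbit of $[1,z]$, and it maps that orbit isomorphically onto the closed orbit $Kz$. By Luna's fundamental lemma [L], $\widehat Z=\widehat Z'$, and for every $K$-module $M$ restriction gives
\[
(\bc[\fp]\otimes M)^K\otimes_Z\widehat Z\simeq(\bc[\fp']\otimes M)^{K_z}\otimes_{Z'}\widehat Z'.
\]
Thus, in computing $\cH\otimes_Z\widehat Z$, we may restrict $y$ to $\fp'$ and replace $K$ by $K_z$.

The differential now reads $d\psi'=[x',y]$, $d\psi''=[x'',y]$. The function $\det(\ad y|_{\fg''})$ belongs to $Z'$ and does not vanish at $z$. Where it is invertible, the coordinates of $[x'',y]$ form a system of linear coordinates in $x''$. So setting $x''=\psi''=0$ is a quasi-isomorphism there. This proves the assertion about $\cH$.

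The module $E$ is the kernel of a map between finite sums of modules that are finitely generated in each level. Hence its completion is described by conditions (i) and (ii) applied to the completions of the $R_\fa$. We have
\[
\bc[\fa]\otimes_Z\widehat Z=\prod_{v\in\fa\cap Kz}\widehat{\bc[\fa]}_v .
\]
So an element of $E\otimes_Z\widehat Z$ is a $K$-equivariant family of formal germs, indexed by the pairs $(\fa,v)$ with $v\in\fa\cap Kz$. Condition (ii) only compares germs at the same point $v$. By equivariance, we may keep just the pairs with $v=z$, and replace $K$ by $K_z$.

The flats of $\fg$ containing $z$ are exactly the flats of $\fg'$. For these, $\fk^\fa$ and $P_\fa$ are the same in $\fg$ and in $\fg'$. This proves the assertions about $E$, $F_j$ and $Q_j$. All the identifications are restrictions of functions, so they are compatible.
\end{proof}

Regard $R^K$ as a complex of $Z$-modules, with odd degree $k$ placed in cohomological degree $-k$. Let $\bh^i_\fm(R^K)$ be its local hypercohomology at $\fm$. It is graded by weight.

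\begin{lemma}\label{local}
The group $\bh^i_\fm(R^K)$ vanishes in positive weights for all $i$. It vanishes in weight zero for $i\neq0$.
\end{lemma}

\begin{proof}
The part of $R$ of a fixed level is a bounded complex $\cR$ of vector bundles on $\fp$. It is equivariant for $K\times\bc^*$, where $\bc^*$ scales $y$ and $\psi$. As $K$ is reductive, the group in question is $\bh^i_\cN(\fp,\cR)^K$.

Stratify $\cN$ by its finitely many orbits, each of which is $\bc^*$-stable. It suffices to prove the two vanishing statements for $\bh^i_X(Y,\cR)^K$, where $X=Ke$ is an orbit and $Y\subset\fp$ is an invariant open set in which $X$ is closed.

Let $V:=\fp/[\fk,e]$ be the normal space to $X$ at $e$, and put $c:=\dim V$. The local cohomology sheaves of $\cO_Y$ along $X$ are concentrated in degree $c$. The nonzero one has an exhaustive filtration whose quotients are the homogeneous bundles with fibers $\det V\otimes S^jV$, $j\geq0$. The fiber of $\cR$ at $e$ is a graded piece of the Koszul complex of the linear map $\fk\to\fp$, $x\mapsto[x,e]$. That complex has homology $\bc[\fk^e]\otimes\wedge^kV^*$ in odd degree $k$.

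For a homogeneous bundle on $X$ with fiber $M$, the $K$-invariant part of its cohomology is $H^*(K_e,M)$. This is a subquotient of $\wedge\fu^*\otimes M$, where $\fu$ is the Lie algebra of the unipotent radical of $K_e$. Altogether, $\bh^i_X(Y,\cR)^K$ is built from subquotients of the spaces
\begin{equation}\label{terms}
\wedge^a\fu^*\otimes\bc[\fk^e]\otimes S^jV\otimes\det V\otimes\wedge^kV^*,\qquad i=c+a-k .
\end{equation}

Complete $e$ to an $\mathfrak{sl}_2$-triple with $h\in\fk$. The one-parameter subgroup $t\mapsto(t^{-h},t^2)$ of $K\times\bc^*$ fixes $e$. On $K$-invariants it measures twice the weight, so we use it to compute weights in \eqref{terms}. A linear function on the eigenspace $\ad h=r$ has weight $1-r/2$ in the case of $\fp$, and weight $-r/2$ in the case of $\fk$.

The eigenvalues of $h$ are $\leq0$ on $V$, they are $\geq0$ on $\fk^e$, and they are $>0$ on $\fu$. Therefore $V$ and $\fu^*$ have strictly negative weights, and $\bc[\fk^e]$ has nonpositive weights. Since
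\[
\det V\otimes\wedge^kV^*\simeq\wedge^{c-k}V,
\]
all weights in \eqref{terms} are nonpositive. Weight zero forces $a=j=0$ and $k=c$, and hence $i=0$.
\end{proof}

\begin{lemma}\label{Q}
Let $\fg$ be semisimple. In weight $n\geq0$ and odd degree $k$, the group $H^i_\fm(Q_j)$ vanishes unless $n=0$ and $i=k$.
\end{lemma}

\begin{proof}
The module $Q_j$ is a direct summand of a sum of modules $P_\fa\otimes\Omega(\fa)$, where $\dim\fa=j$ and $P_\fa$ has weight zero. The zero set of $\fm$ in $\fa$ is the origin. Hence $H^i_\fm(\bc[\fa]\otimes\wedge^k\fa^*)$ vanishes for $i\neq j$, and for $i=j$ it has weights $\leq k-j$. Since $k\leq j$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{struct}]
We argue by induction on $\dim\fg$. By \ref{center}, we may assume that $\fg$ is semisimple. Put $U:=\Spec Z\setminus\{\fm\}$. For a $Z$-module $M$, recall the exact sequence
\begin{equation}\label{four}
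0\to H^0_\fm(M)\to M\to H^0(U,M)\to H^1_\fm(M)\to0,
\end{equation}
and the isomorphisms $H^i_\fm(M)\simeq H^{i-1}(U,M)$ for $i\geq2$.

\smallskip
{\it Step 1: away from $\fm$.}
Every closed point of $U$ is the image of a nonzero semisimple $z\in\fp$, and $\dim\fg^z<\dim\fg$. By Lemma \ref{slice} and induction, both (a) and (b) hold over $U$. So, over $U$, the module $\cH$ and all the $F_j$ are iterated extensions of the modules $Q_0,Q_1,\dots$. Lemma \ref{Q} now gives:
\begin{itemize}
\item[$(*)$] Let $M$ be $\cH$ or one of the $F_j$, and let $i\geq2$. In weight $n\geq0$ and odd degree $k$, the group $H^i_\fm(M)$ vanishes unless $n=0$ and $i=k$.
\end{itemize}

{\it Step 2: extension across $\fm$.}
Consider the spectral sequence
\[
H^i_\fm(\cH_k)\Longrightarrow\bh^{i-k}_\fm(R^K).
\]
Its differentials preserve weight and go from $(i,k)$ to $(i+r,k+r-1)$, with $r\geq2$. A term with $i\leq1$ receives no differential. By $(*)$, in nonnegative weights it can emit one only if the weight is zero and $k=i+1$. Comparing with Lemma \ref{local}, we conclude that
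\begin{itemize}
\item $H^0_\fm(\cH)$ and $H^1_\fm(\cH)$ vanish in positive weights;
\item $H^1_\fm(\cH_0)$ vanishes in weight zero.
\end{itemize}
By \eqref{four}, the composite
\begin{equation}\label{comp}
\cH\longrightarrow E\longrightarrow H^0(U,E)=H^0(U,\cH)
\end{equation}
is bijective in positive weights. It is also surjective in weight zero and odd degree zero.

\smallskip
{\it Step 3: proof of {\rm(a)}.}
If $\fa\neq0$, then $R_\fa$ has no $\fm$-torsion. So the kernel of the second map in \eqref{comp} lies in $F_0$, which has weight zero. By Step 2, $\cH\to E$ is therefore bijective in positive weights.

In weight zero, $\cH$ is $\bc[\fk]^K$. So is $E$, because condition (ii) shows that a family of weight zero is determined by its component at the flat $0$. This proves (a).

\smallskip
{\it Step 4: proof of {\rm(b)}.}
We have $F_0=P_0=Q_0$ by definition. Let $j\geq1$, and let $g\in Q_j$ be homogeneous of weight $n$ and odd degree $k$. Since $k\leq n$, either $n>0$ or $n=k=0$.

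By Step 1, $g$ defines a section of $F_j/F_{j-1}$ over $U$. The obstruction to lifting it to $H^0(U,F_j)$ lies in $H^1(U,F_{j-1})=H^2_\fm(F_{j-1})$, and it vanishes by $(*)$. By Step 2, a homogeneous lift is the restriction of some $f\in E$.

Over $U$, the components $f_\fb$ with $\dim\fb>j$ vanish, and those with $\dim\fb=j$ agree with $g$. The same is then true everywhere, since these $R_\fb$ have no $\fm$-torsion. Thus $f$ lies in $F_j$ and maps to $g$.
\end{proof}

\section{Symmetric Spaces and the Diagonal Case}

From now on $K$ is connected again.

\begin{proof}[Proof of Theorem \ref{sym}]
We compute $P_\fa$ for a flat $\fa$. Put $\fl:=\fg^\fa$ and $\fq:=[\fl,\fl]\cap\fp$, so that $\fl\cap\fp=\fa\oplus\fq$. Choose a Cartan subalgebra $\ft$ of $\fk^\fa$.

For a flat $\fb\supsetneq\fa$, the semisimple elements of $\fk^\fb$ are dense in it, and each is conjugate into $\ft$ under $Z_K(\fa)$. Moreover, $\fb\cap\fq\neq0$. Conversely, a nonzero semisimple $y\in\fq$ determines a flat $\fb\supsetneq\fa$ with $\fg^\fb=\fl^y$. Therefore an invariant polynomial on $\fk^\fa$ lies in $P_\fa$ if and only if it vanishes at every $x\in\ft$ for which the centralizer $\fq^x$ contains a nonzero semisimple element.

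Since $\sigma$ is an involution and $x$ is semisimple, the Killing form of $[\fl,\fl]$ is nondegenerate on $\fq^x$. So if $\fq^x\neq0$, it contains an element which is not nilpotent, and with it its semisimple part. It follows that $P_\fa$ consists of the invariants vanishing on the kernels of all the weights of $\ft$ on $\fq$.

If $0$ is such a weight, then $P_\fa=0$. Otherwise $\fh:=\ft\oplus\fa$ is its own centralizer, so it is a Cartan subalgebra of $\fg$, and the weights are its noncompact imaginary roots. The positive ones are pairwise nonproportional. We have $N_K(\fa)=Z_K(\fa)^\circ N_K(\fh)$, so Chevalley's theorem for $\fk^\fa$ gives
\[
\bigl(P_\fa\otimes\Omega(\fa)\bigr)^{N_K(\fa)}\simeq\bigl(e_\fh\,\bc[\ft]\otimes\Omega(\fa)\bigr)^{W_\fh}.
\]
Conversely, for any $\sigma$-stable Cartan subalgebra $\ft\oplus\fa$, the space $\fa$ is a flat and $\ft$ is a Cartan subalgebra of $\fk^\fa$. So the classes of flats occurring here correspond bijectively to the classes of $\sigma$-stable Cartan subalgebras.

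The formula for $\operatorname{gr}A^K$ now follows from Theorems \ref{hodge} and \ref{struct}. The first assertion follows too, since an element of $F_j\setminus F_{j-1}$ has nonzero restriction to some $\fh$ with $\dim\fa=j$.
\end{proof}

For example, let $\fg=\mathfrak{sl}_2$ and $\fk=\mathfrak{so}_2$. Then $A^K=\bc[x,u,v]/(xu,xv)$, where $u=\langle y,y\rangle$ is even and $v=\langle y,\psi\rangle$ is odd. The compact Cartan subalgebra contributes $x\bc[x]$, and the split one contributes $\bc[u]\otimes\wedge(v)$.

Taking the Euler characteristic of $R^K$ in each level and weight gives a constant term identity for every symmetric pair.

\begin{corollary}
Let $\sigma$ be an involution, $K_c$ a maximal compact subgroup of $K$ with Haar measure of mass one, and $\varepsilon_\fh$ the character by which $W_\fh$ acts on $e_\fh$. As power series in $q$ and $t$,
\begin{multline*}
\int_{K_c}\frac{\det(1-qtg|_\fp)\,dg}{\det(1-qg|_\fk)\det(1-tg|_\fp)}\\
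=\sum_\fh\frac{q^{\deg e_\fh}}{|W_\fh|}\sum_{w\in W_\fh}
\frac{\varepsilon_\fh(w)\det(1-qtw|_\fa)}{\det(1-qw|_\ft)\det(1-tw|_\fa)} .
\end{multline*}
\end{corollary}

\begin{proof}[Proof of Theorem \ref{diag}]
Let $\sigma=1$. A flat $\fa$ which is not a Cartan subalgebra is properly contained in one, say $\fh$. Then $\fk^\fh=\fh$ is a Cartan subalgebra of $\fk^\fa$, so $P_\fa=0$. Also $P_\fh=\bc[\fh]$. By Theorems \ref{hodge} and \ref{struct}, $\res_{2|1}$ is an isomorphism.

To compare superdimensions, put $V:=\bc^{m|n}$. The degree $k$ part of $A_{m|n}$ is $(V^{\otimes k}\otimes M_k)_{S_k}$, where $M_k$ is the quotient of $(\fg^*)^{\otimes k}$ by the images of the cobracket in all pairs of positions. Restriction is induced by the $S_k$-map
\[
M_k^\fg\to\bigl((\fh^*)^{\otimes k}\bigr)^W,
\]
which does not depend on $V$. Decomposing this map into isotypic components, we obtain linear maps $\res_\lambda$, indexed by partitions, with
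\[
\res_{m|n}=\bigoplus_\lambda\operatorname{id}_{S_\lambda(V)}\otimes\res_\lambda .
\]
The Schur module $S_\lambda(\bc^{m|n})$ is nonzero exactly when $\lambda_{m+1}\leq n$, by [BR]. Hence $\res_\lambda$ is an isomorphism whenever $\lambda_3\leq1$, and so is $\res_{m|n}$ for $m\leq2$, $n\leq1$.

For the converse, take $\fg$ of type $G_2$. The element $S=\langle\psi_1,\psi_2\rangle$ satisfies $S^3\neq0$ in $A_{0|2}$, by [EK]. Its restriction to $\fh$ is zero, because $\dim\fh=2$. As $S^3$ is an $SL_2$-invariant of degree six, it belongs to the component $\lambda=(2,2,2)$. So $\res_{(2,2,2)}$ is not injective. This partition occurs in $\res_{m|n}$ whenever $m\geq3$ or $n\geq2$.
\end{proof}

\begin{remark}
The last proof gives more. For every reductive $\fg$ and any number of even and odd variables, the kernel and cokernel of restriction involve only partitions containing $(2,2,2)$. In particular, $\res_{m|n}$ is always an isomorphism in total degree at most five, and the example of $G_2$ shows that this bound is sharp.
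\end{remark}

\end{document}
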